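# The 1/z Expansion for Lattice Bosons to All Orders, and the Error of Bosonic Dynamical Mean-Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the free energy of bosonic atoms in an optical lattice has an asymptotic expansion to all orders in the inverse coordination number $1/z$. The result holds at every positive temperature, for any number of components, and uniformly in the volume. It covers the superfluid regime and the phase boundaries as well as the normal phase. On hypercubic lattices it determines the error of Bosonic Dynamical Mean-Field Theory (BDMFT): an explicit three-point term of order $1/z^2$ in the superfluid, and $O(1/z^3)$ in the normal phase. We illustrate this for a two-component mixture.

## 1. Introduction

Bosons in a deep optical lattice realize the Bose–Hubbard model [2,3]. When tunnelling and interaction are comparable, the natural small parameter is the inverse number of neighbours. At $z=\infty$ one obtains Gutzwiller mean-field theory. Snoek and Hofstetter [1] carried the cavity construction one step further and arrived at BDMFT [4–6], including a closed expression for the cavity correction to the order parameter. On the Bethe lattice the same equations appear as the first correction in a cumulant expansion [7]. Formal expansions around mean-field theory are much older [8–10] and have also been applied to lattice bosons [11].

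These derivations do not bound the terms they omit. Such a bound is not routine, because the total hopping out of a site is not small and a superfluid has a Goldstone mode. The rigorous results known to us stop at the Gutzwiller level. They concern the thermodynamics on the complete graph [12], the dynamics in high dimension [13], the ground-state energy as $z\to\infty$ [14], and the Gutzwiller functional itself [15].

Here we control every order at positive temperature. The series is the classical linked-cluster series with tadpoles resummed [8,9]. What is new is the proof that it describes the lattice model, and the resulting exact leading error of BDMFT.

We consider $N$ flavours on a lattice of $V$ sites:
$$
H=\sum_j h_j-\sum_{\langle jk\rangle,\alpha}\frac{J_\alpha}{z}\big(b^\dagger_{j\alpha}b_{k\alpha}+{\rm h.c.}\big),\qquad
h=\frac12\sum_{\alpha\gamma}U_{\alpha\gamma}n_\alpha(n_\gamma-\delta_{\alpha\gamma})-\sum_\alpha\mu_\alpha n_\alpha . \tag{1}
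$$
Here $J_\alpha>0$, $U_{\alpha\alpha}>0$ and $U_{\alpha\gamma}\ge0$. A bounded function of the occupation numbers may be added to $h$. We write $F(H)=-\beta^{-1}\ln{\rm Tr}\,e^{-\beta H}$ and $f=F(H)/V$.

Let $A$ be the adjacency matrix divided by $z$. We assume:

- **(L1)** Any two sites are exchanged by some automorphism of the lattice.
- **(L2)** $(A^{2k})_{jj}\le C_kz^{-k}$ for every $k$, with $C_k$ independent of $z$ and $V$.

Both hold on the hypercubic lattice $(\mathbb Z/L\mathbb Z)^d$ with $z=2d$ and $L\ge3$. The automorphism is a point reflection, and $(A^{2k})_{jj}$ is a moment of the average of $d$ independent, bounded, centred variables $\cos q_i$.

## 2. Methodology

The proof first cuts off the occupation numbers and selects a state whose slow modes do not fluctuate. An exact cavity identity then generates the series in that state. The main step is to show that its remainder is small.

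Several ingredients have precedents. The spectral splitting of $A$ is familiar from classical mean-field bounds [16], and the selection of a state resembles the approximating Hamiltonian method [17]. The cavity identity is a quantum version of the exchangeable-pair method [18], written with the kernel of Ref. [19].

### 2.1 Effective Potential

Let $S_j$ be the vector of the $2N$ Hermitian operators $\sqrt{J_\alpha/2}\,(b_{j\alpha}+b^\dagger_{j\alpha})$ and $i\sqrt{J_\alpha/2}\,(b^\dagger_{j\alpha}-b_{j\alpha})$. Then $H=\sum_jh_j-\frac12S\cdot AS$, where the dot sums over sites and components. For $\phi\in\mathbb R^{2N}$ put
$$w(\phi)=\beta^{-1}\ln{\rm Tr}\,e^{-\beta(h-\phi\cdot S)},$$
and let $\chi_k(\phi)$ be the connected, time-ordered $k$-point function of $S$ in this one-site problem.

Let $\Gamma$ be a connected multigraph without self-loops, with vertices $1,\dots,v$ and $|\Gamma|$ edges. Give each edge a component index and a time in $[0,\beta]$, and give a vertex $i$ of degree $k$ the factor $\chi_k(\phi_i)$. Sum over the indices, integrate over the times, and divide by $\beta|{\rm Aut}\,\Gamma|$, counting permutations of parallel edges as automorphisms. Call the result $\psi_\Gamma(\phi_1,\dots,\phi_v)$.

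For a symmetric matrix $M$ with zero diagonal, put $M_\Gamma(x)=\prod_{{\rm edges}\,(i,l)}M_{x_ix_l}$. The linked-cluster theorem [9] is the following identity of Taylor series in $\lambda$, with unrestricted site sums:
$$
-F\Big(\sum_j(h_j-\phi_j\cdot S_j)-\tfrac\lambda2S\cdot MS\Big)=\sum_jw(\phi_j)+\sum_\Gamma\lambda^{|\Gamma|}\sum_{x}M_\Gamma(x)\,\psi_\Gamma(\phi_{x_1},\dots,\phi_{x_v}). \tag{2}
$$

A *bridge* is an edge that lies on no cycle. Let $\mathcal W_n(\phi;\lambda)$ be the right side of (2) with $M=A$, restricted to bridgeless graphs with at most $n$ edges. We omit $\lambda$ when it equals one. For a uniform field define
$$
W_n(\phi)=w(\phi)+\sum_{\Gamma\ {\rm bridgeless},\,|\Gamma|\le n}p_\Gamma\,\psi_\Gamma(\phi,\dots,\phi),\qquad g_n(\phi)=\tfrac12|\phi|^2-W_n(\phi), \tag{3}
$$
where $p_\Gamma=V^{-1}\sum_xA_\Gamma(x)$. Thus $g_0=g_1$ is the Gutzwiller potential.

If $\Gamma$ has $|\Gamma|_c$ edges on cycles, then with any one vertex held fixed,
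$$
\sum_{x:\,x_i=j}A_\Gamma(x)\le C z^{-|\Gamma|_c/2}. \tag{4}
$$
Indeed, $\Gamma$ can be built from vertex $i$ by successively adding either a bridge to a new vertex or a path with both ends in the existing graph. Sum in the reverse order. A bridge gives one. A path of length $k$ gives an entry of $A^k$, which is at most $Cz^{-k/2}$ by (L2) and Cauchy–Schwarz.

Since $w=O(|\phi|^{4/3})$, the minimizers of $g_0$ lie in the interior of some closed ball $\mathcal B$.

**Theorem.** *Assume (L1) and (L2), and let $0<\beta<\infty$. For every $n$ and all sufficiently large $z$,*
$$
\Big|f-\min_{\phi\in\mathcal B}g_n(\phi)\Big|\le C z^{-(n+1)/2}. \tag{5}
$$
*The bound is uniform in $V$ and on compact sets of the parameters $\beta,J,U,\mu$.*

No uniqueness or non-degeneracy of the minimizer is assumed. The proof occupies the rest of this section. We write $a\lesssim b$ for $a\le z^{o(1)}b$, and call a quantity *negligible* if it is $O(z^{-r})$ for every $r$.

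### 2.2 Occupation Cutoff

Every operator $X$ satisfies $\beta\langle X^\dagger[H,X]\rangle\ge\langle X^\dagger X\rangle-\langle XX^\dagger\rangle$ in the Gibbs state. This is the inequality $\ln y\ge1-1/y$ in the energy basis.

Take $X=b_{j\alpha}^k$ and write $n=n_{j\alpha}$. The local part of $X^\dagger[H,X]$ is at most $-kU_{\alpha\alpha}n^{k+1}+C(1+n^k)$. The hopping part is $kJ_\alpha b_{j\alpha}^{\dagger k}b_{j\alpha}^{k-1}(Ab_\alpha)_j$. Its expectation is at most $kJ_\alpha\langle n^k\rangle$, by Cauchy–Schwarz, Hölder and the equivalence of sites. Hence $\langle n^{k+1}\rangle\le C(1+\langle n^k\rangle)$. These moments are finite on a finite lattice, so Hölder's inequality bounds each of them uniformly in $z$ and $V$.

Let $n_j$ be the total occupation of site $j$. We can now choose $\nu=z^{o(1)}$, with $\nu\ge\ln^2z$, such that $\langle n_j\mathbf 1(n_j>\nu)\rangle$ is negligible. The partition function $Z_\nu$ restricted to $n_j\le\nu$ is at most $Z$, by the min–max principle.

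Conversely, replace $b_{j\alpha}$ by $b_{j\alpha}\mathbf 1(n_j\le\nu)$ in the hopping. By the Peierls–Bogoliubov inequality this lowers $V^{-1}\ln Z$ by at most a negligible amount. Sites with $n_j>\nu$ are now decoupled. Comparing each with an empty site bounds the new partition function by $Z_\nu(1+Ce^{-c\nu^2})^V$. The cutoff therefore changes $f$ negligibly.

For the one-site problem, expand the trace in a bounded, complex, time-dependent source. A term of order $k$ that starts from total occupation $n$ is at most $C^{k+1}(n+k)^{k/2}/k!$, with an extra factor $e^{-cn^2}$ if $n\ge2k$. The series converges even after multiplication by $e^{n+k}$, and the cutoff only affects terms with $n+k>\nu$. So on $\mathcal B$ the functions $w$ and $\chi_k$ are analytic and bounded, and the cutoff changes them by $O(e^{-\nu})$.

With the cutoff, the one-site dimension and the norms of $h$ and $S$ are $\lesssim1$. By Hölder's inequality for traces, so are the $\psi_\Gamma$ and their derivatives, for all fields. Thus $|g_n-g_0|\lesssim1/z$ everywhere. The cutoff can only raise $g_0$, so the global minimum of the cut-off $g_n$ lies in $\mathcal B$ for large $z$.

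By (4), graphs with more than $n$ edges affect (5) only within its error. It therefore suffices to prove, in the cut-off model, that for every $r$ and all large $n$,
$$
\Big|f-\min_{\phi} g_n(\phi)\Big|\lesssim z^{-r}. \tag{6}
$$
All spaces are finite-dimensional from now on.

### 2.3 Choice of State

Put $\delta=z^{-1/4}$, and let $P$ project onto the eigenvalues of $A$ of modulus greater than $\delta$. By (L2), $\eta=P_{jj}=({\rm rank}\,P)/V\le C_kz^{-k/2}$ for every $k$, so $\eta$ is negligible.

Let $K$ be $A(1-P)$ with its constant diagonal removed. Then $\|K\|_{\rm op}\le\delta+\eta$ and $\|A-K-AP\|_{\rm op}\le\eta$. All entries of $A-K$ have modulus at most $\eta$.

For a family of operators $Y_j$ in a given state, define
$$\|Y\|^2=V^{-1}\sum_j\langle Y_j^\dagger Y_j\rangle .$$
For a c-number field this is the mean square. A matrix acting on the site index increases this norm by at most the factor $\|\cdot\|_{\rm op}$.

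We shall use the Hamiltonians
$$
H'=\sum_j(h_j-\xi_j\cdot S_j)-\tfrac\lambda2(S-c)\cdot M(S-c),\qquad M\in\{A,K\},\quad 0\le\lambda\le1, \tag{7}
$$
with c-number fields obeying $\|\xi\|,\|c\|\lesssim1$. They include $H$ itself.

The Gibbs state of $H'$ may mix several phases, so we tilt it. Let $\theta=\max(\eta,e^{-z})^{1/2}$, and put $\theta_\Lambda=\theta(6z)^{-|\Lambda|}$ for each connected set $\Lambda$ of sites. At most $(3z)^s$ connected sets of size $s$ contain a given site, so $\sum_{\Lambda\ni j}\theta_\Lambda\le\theta$. Define
$$
\tilde F(H')=\min_u\Big[F\Big(H'-\sum_\Lambda u_\Lambda\Big)+\sum_\Lambda\frac{{\rm Tr}_\Lambda\, u_\Lambda^2}{2\theta_\Lambda}\Big], \tag{8}
$$
where $u_\Lambda$ ranges over Hermitian operators on $\Lambda$. The Gibbs state of $H'-\sum u_\Lambda$ at a minimizer is called a *tilted state*.

Stationarity shows that $u_\Lambda/\theta_\Lambda$ is the reduced density matrix on $\Lambda$. Hence $\sum_{\Lambda\ni j}\|u_\Lambda\|_{\rm op}\le\theta$. So $\tilde F(H')$, and the variational free energy of the tilted state for $H'$, both equal $F(H')+O(V\theta)$.

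Call a family *local* if $Y_j=\sum_{\Lambda\ni j}Y_{j,\Lambda}$, with connected supports of bounded size and $\sum_\Lambda\|Y_{j,\Lambda}\|_{\rm op}\lesssim1$.

**Lemma 1.** *In a tilted state, let $Y$ be a local family and $\hat Y=Y-\langle Y\rangle$. Then $\|P\hat Y\|$ is negligible, uniformly in $Y$. Consequently*
$$
\|A\hat Y\|\le\delta\|Y\|+{\rm negl.},\qquad \|(A-K)\hat Y\|={\rm negl.} \tag{9}
$$

*Proof.* We may take $Y$ Hermitian. Let $a$ run through a real orthonormal basis of the range of $P$, and put $X_a=\sum_ja_j\hat Y_j$, so that $V\|P\hat Y\|^2=\sum_a\langle X_a^2\rangle$.

The second variation of (8) in the direction $X_a$ is non-negative. This bounds the Duhamel variance by $(X_a,X_a)\le z^C/\theta$, where $C$ depends on the size of the supports.

We compare the two variances as in Ref. [20]. Let $\tilde H$ be the tilted Hamiltonian, with levels $E_k$ and Gibbs weights $p_k$. Place mass $\frac12(p_k+p_l)|(X_a)_{kl}|^2$ at $\omega=E_k-E_l$. The total mass is $\langle X_a^2\rangle$. The Duhamel variance is the integral of $\tanh(\beta\omega/2)/(\beta\omega/2)$, whose reciprocal is at most $2+\beta^2\omega^2$. Cauchy–Schwarz, including the sum over $a$, gives
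$$
\|P\hat Y\|^4\le\frac{\eta z^C}{\theta}\Big(2\|Y\|^2+\beta^2\|[\tilde H,Y]\|^2\Big).
$$
The bracket is bounded by a power of $z$, because $Y_j$ acts on polynomially many sites and $\|\xi\|$, $\|c\|$ and $\|M(S-c)\|$ are $\lesssim1$. Finally $\eta/\theta\le\theta$ is negligible. ∎

### 2.4 Cavity Expansion

Fix a tilted state of (7). Let $m=\langle S\rangle$, and let
$$
\phi=\xi+\lambda M(m-c) \tag{10}
$$
be the total mean field. Up to a constant, $H'=\sum_j(h_j-\phi_j\cdot S_j)-\frac\lambda2(S-m)\cdot M(S-m)$.

It is convenient to build the subtraction of $m$ into the lattice. Take $R$ independent copies of the tilted state, with sites $x=(j,s)$, and put
$$B=A\otimes(1-\Pi),\qquad \Pi_{ss'}=1/R .$$
In all estimates $R\to\infty$ at fixed lattice, and $\|\cdot\|$ includes an average over $s$.

Let $H_0=\sum_x(h-\phi_j\cdot S)_x$, let $\sigma$ be its Gibbs state, and put $T=S-\sigma(S)$. Since $B$ annihilates fields independent of $s$,
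$$Q=\tfrac12T\cdot BT=\tfrac12S\cdot BS=\tfrac12(S-m)\cdot B(S-m).$$
Up to a constant, the copies together have the Hamiltonian $\tilde H=H_0-\lambda Q+E$, where
$$
E=-\tfrac\lambda2(S-m)\cdot\Xi(S-m)-\sum_{s,\Lambda} u^{(s)}_\Lambda,\qquad \Xi=(M-A)\otimes1+A\otimes\Pi .
$$
The entries of $\Xi$ are negligible. So is $\|\Xi(S-m)\|$, by (9) and the law of large numbers.

**Diagrams.** A *diagram* is a connected multigraph with a root $0$ and further vertices $1,\dots,v$. Vertex $i$ carries one-site operators $O^i_x$ that are independent of $s$ and have norm $\lesssim1$. We require $\sigma(O^i_x)=0$ at every leaf (vertex of degree one) other than the root. The diagram defines the family
$$
Y_x=\sum_{x_1,\dots,x_v}{}'\ \prod_{{\rm edges}\,(i,l)}B_{x_ix_l}\ \prod_{i=0}^vO^i_{x_i},\qquad x_0=x, \tag{11}
$$
where the prime means that $x_0,\dots,x_v$ are distinct.

The *value* ${\rm val}(Y)$ is the average of $\langle Y_x\rangle$ over $x$. A diagram is *closed* if the root also obeys the rule for leaves; its root can then be moved without changing the value. The number of *loops* is the number of edges minus $v$. Identifying vertices produces a *merger*, which has the same number of edges and more loops. Diagrams have four properties.

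**(a) Products.** $Y_xY'_x$ is the diagram obtained by gluing the roots, plus mergers. If $Y$ has an edge, then $(BY)_x$ is the diagram with a new root joined to the old one by a bridge, plus mergers. Both statements follow by sorting terms according to which sites coincide.

**(b) Size.** A diagram with $\ell$ loops has $\|Y_x\|_{\rm op}\lesssim z^{-|\Gamma|_c/2}\le z^{-\ell/2}$. This follows from the proof of (4), since $|B|\le A\otimes(1+\Pi)$ entrywise.

**(c) Contraction.** $\|BY\|\le\delta\|Y\|+{\rm negl.}$

To see this, expand each factor $1-\Pi$ in (11). The edges that carry $1$ divide the vertices into clusters, each lying in a single copy. A term survives as $R\to\infty$ only if the $\Pi$-edges form a tree on these clusters. Every cluster except that of the root is then averaged over the copies and may be replaced by its expectation. Thus $Y_{(j,s)}$ converges in $\|\cdot\|$ to a local family $y_j$ in copy $s$, and $BY$ converges to $A(y-\langle y\rangle)$. Now apply (9).

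**(d) Dynamics.** The free evolution $Y^t=e^{itH_0}Ye^{-itH_0}$ is a diagram on the same graph. The commutator $[Q,Y]$ is a finite sum of diagrams with one more edge. That edge joins two old vertices, or joins an old vertex to a new leaf carrying $T$.

The norm $\|[E,Y]\|$ is negligible. Each of its terms contains an entry of $\Xi$, a commutator with the tilt, or a rightmost factor $(\Xi(S-m))_{x_i}$. The weights in (11) are absolutely summable with either $x_0$ or $x_i$ fixed, so the Schur test bounds terms of the last kind by $z^{o(1)}\|\Xi(S-m)\|$.

For the full evolution $Y(t)=e^{it\tilde H}Ye^{-it\tilde H}$ we have
$$
Y(t)=Y^t+i\int_0^t\big([-\lambda Q+E,\,Y^{t-t'}]\big)(t')\,dt'. \tag{12}
$$
Iterate this $n$ times, dropping $E$ at each step. Terms of order $\lambda^k$ with $k<n$ are time integrals of diagrams with $k$ more edges. The term of order $\lambda^n$ is an integral of fully evolved diagrams with $n$ more edges. The error and its adjoint have negligible norm, up to a polynomial in $|t|$. Note that the full evolution preserves $\|\cdot\|$.

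**The cavity identity.** Give every site an uncoupled twin with the same one-site Hamiltonian, and include the twins in $H_0$ and $\tilde H$. Let $\Theta_x$ exchange site $x$ with its twin, so that $[H_0,\Theta_x]=0$. If $O$ acts on $x$, and $G$ acts on neither $x$ nor its twin, then
$$[\Theta_x,[\Theta_x,O]G]=2(O-\Theta_xO\Theta_x)G .$$

The function $\kappa(t)=\pi^{-1}\ln\coth(\pi|t|/2\beta)$ is integrable, decays exponentially, and has Fourier transform $\tanh(\beta\omega/2)/\omega$. In the energy basis one checks that $\langle[X,X']\rangle=-\int\kappa(t)\langle\{[\tilde H,X](t),X'\}\rangle\,dt$. Combining these facts gives
$$
\langle OG\rangle-\sigma(O)\langle G\rangle=\frac12\int\kappa(t)\,\big\langle\{[\lambda Q-E,\Theta_x](t),\,[\Theta_x,O]\,G\}\big\rangle\,dt . \tag{13}
$$
This identity is exact and involves only one state.

We treat $\Theta_x$ as the root operator of a diagram without edges. An operator on a site and its twin is a sum of $\lesssim1$ products, and the twin is independent of everything else. So twins can be averaged out of values and do not affect norm bounds.

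Now choose a vertex $i$ of a diagram $Y$. Write ${\rm val}(Y)$ as the average of $\langle O_xG_x\rangle$, where $O=O^i$ and $G_x$ contains all other factors, summed with $x_i=x$ fixed. Inserting the iterated form of (12) into (13) and using (a) gives, for any $n\ge1$,
$$
{\rm val}(Y)={\rm val}\big(Y|_{O\to\sigma(O)}\big)+\sum_{k=1}^{n-1}\lambda^k\,{\rm val}(Y^{(k)})+\lambda^n\rho_n+{\rm negl.} \tag{14}
$$
The first term vanishes if $i$ is a leaf with $\sigma(O)=0$. The term $Y^{(k)}$ consists of diagrams obtained by gluing a diagram with $k$ edges to vertex $i$, together with their mergers, integrated over times with total weight $\lesssim1$. By Cauchy–Schwarz,
$$
|\rho_n|\lesssim\big(\|G\|+\|G^\dagger\|\big)\sup\|Y'\|, \tag{15}
$$
where $Y'$ ranges over diagrams with $n$ edges and operators of norm at most one. If $Y$ is closed, then so are the diagrams in $Y^{(k)}$, and $G$ is itself a diagram.

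### 2.5 Remainder Estimate

Property (b) gives no smallness for trees. This is where (c) enters.

**Lemma 2.** *For every $r\ge0$ there is $n_r\ge1$ such that every diagram with at least $n_r$ edges satisfies $\|Y\|\lesssim z^{-r}$. For each graph, the bound is uniform in the operators and in the tilted state.*

*Proof.* For $r=0$ use (b). Suppose the statement holds for $r$, and put
$$\ell_*=\lceil4r\rceil+2,\qquad\gamma_\ell=2^{\ell-\ell_*-2}.$$
We show by downward induction on $\ell=\ell_*,\dots,0$ that every closed diagram with at least $\ell$ loops and sufficiently many edges obeys
$$
|{\rm val}(Y)|\lesssim z^{-2r-\gamma_\ell}. \tag{16}
$$
For $\ell=\ell_*$ this follows from (b). Assume it for $\ell+1$, and let $Y$ have at least $\ell$ loops. All its mergers then satisfy (16). There are three cases.

*Case 1: some bridge has at least $n_r$ edges on each side.* Let $Y'$ and $Y''$ be the two sides, rooted at the ends of the bridge. Up to mergers, ${\rm val}(Y)={\rm val}(Y'\,BY'')$. By (c), this is bounded by $\|Y'^\dagger\|\,\|BY''\|\lesssim z^{-2r-1/4}$.

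*Case 2: there is no leaf.* If $|\Gamma|_c\ge\ell_*$, then (b) suffices. Otherwise contract all edges that lie on cycles. Each end of the resulting tree contains a cycle of $\Gamma$, so the tree has fewer than $\ell_*$ ends. If $\Gamma$ is large enough, the tree contains a long path, and Case 1 applies to its middle edge.

*Case 3: there is a leaf $i$.* Apply (14) at $i$ with $n=n_r$. The first term vanishes.

For the remainder, (a) gives $G=BY''$ minus mergers, where $Y''$ is $Y$ with the leaf removed. By (c), $\|BY''\|\lesssim z^{-r-1/4}$. Each merger $G'$ has at least $\ell+1$ loops. So $G'^\dagger G'$ is a sum of large closed diagrams with at least $\ell+1$ loops, and the induction hypothesis gives
$$\|G'\|\lesssim z^{-r-\gamma_{\ell+1}/2}=z^{-r-\gamma_\ell}.$$
The same bounds hold for the adjoints. By (15), $|\rho_n|\lesssim z^{-2r-\gamma_\ell}$.

Each remaining diagram in (14) either has more loops, and so satisfies (16), or consists of the graph of $Y$ with a tree attached at $i$. In the second situation, repeat the step at a leaf of that tree. The tree grows each time. After at most $n_r$ rounds it has at least $n_r$ edges, and Case 1 applies to the original edge at $i$. This proves (16).

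For any large diagram, $Y^\dagger Y$ is a sum of large closed diagrams. Taking $\ell=0$ gives $\|Y\|\lesssim z^{-r-\gamma_0/2}$. The gain $\gamma_0/2$ is bounded below while $r$ stays bounded, so finitely many repetitions reach any exponent. ∎

### 2.6 Self-Consistency Relations

We can now extend the self-consistency equation for the order parameter to all orders.

**Proposition.** *For every $r$ and all large $n$, every tilted state of (7) satisfies*
$$
\|m-\nabla\mathcal W_n(\phi;\lambda)\|\lesssim z^{-r},\qquad
\Big|\tfrac12\big\langle(S-m)\cdot A(S-m)\big\rangle-\partial_\lambda\mathcal W_n(\phi;\lambda)\Big|\lesssim Vz^{-r}, \tag{17}
$$
*with $\phi$ given by (10).*

*Proof.* Start from a fixed diagram $Y$ and apply (14), with $n+1$ in place of $n$, to each vertex in turn. This replaces all operators by their $\sigma$-expectations. The other terms have at least one more edge and one more power of $\lambda$.

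Treat these terms in the same way, and discard everything that carries $\lambda^{n+1}$ or a higher power. A discarded term is either a diagram with more than $n$ edges or a remainder (15) with $\|G\|,\|G^\dagger\|\lesssim1$. For $n\ge n_{2r}$, Lemma 2 bounds both by $z^{-2r+o(1)}$. To this accuracy, ${\rm val}(Y)$ is a polynomial in $\lambda$ of degree at most $n$, determined by $H_0$, $B$ and $Y$.

The same manipulations are exact in the Gibbs state of $H_0-\lambda Q$ at finite $R$. There the discarded terms are $O(\lambda^{n+1})$ as $\lambda\to0$. The polynomial is therefore the Taylor polynomial of ${\rm val}(Y)$ in that model.

We compute it from (2) with $M=B$. A graph with a bridge contributes zero, because the sum over one side is independent of $s$ and is annihilated by $B$. In a bridgeless graph, terms containing $\Pi$ are suppressed by $1/R$, as in (c). Hence, per copy, the Taylor polynomial of $-F(H_0-\lambda Q)$ tends to $\mathcal W_n$. Since $Q$ does not depend on $\phi$, the derivatives with respect to $\phi_j$ and $\lambda$ generate $\langle S_j\rangle$ and $\langle Q\rangle/R$.

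Taking $Y=T\cdot BT$ site by site gives the second estimate. The extra order in $\lambda$ is harmless by (4) once $n\ge2r$. Taking $Y_j=a_j\cdot S_j$ with arbitrary $|a_j|\le1$ shows that the average of $|m_j-\nabla_j\mathcal W_n|$ is $\lesssim z^{-2r}$. Each of these differences is $\lesssim1$, so the first estimate follows. ∎

### 2.7 Free Energy

Fix $r$ and a large $n$, and drop the subscript $n$. We write $a\simeq b$ for $|a-b|\lesssim Vz^{-r}$.

**A reference model.** Given a field with $\|\phi\|\lesssim1$, put $c(\lambda)=\nabla\mathcal W(\phi;\lambda)$ and
$$
H_\lambda=\sum_j(h_j-\phi_j\cdot S_j)-\tfrac\lambda2\big(S-c(\lambda)\big)\cdot K\big(S-c(\lambda)\big).
$$
In a tilted state of $H_\lambda$ the mean field is $\phi+\lambda K(m-c)$. By (4), $\nabla\mathcal W$ has Lipschitz constant $\lesssim1$ in $\|\cdot\|$. So (17) gives $\|m-c\|\lesssim z^{-r}+\delta\|m-c\|$, and hence $\|m-c\|\lesssim z^{-r}$.

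The function $\tilde F(H_\lambda)$ is Lipschitz in $\lambda$. Where it is differentiable, its derivative is $\langle\partial_\lambda H_\lambda\rangle$ in a tilted state. By (9) and (17),
$$
\langle\partial_\lambda H_\lambda\rangle=-\tfrac12\langle(S-c)\cdot K(S-c)\rangle+\lambda\,\partial_\lambda c\cdot K(m-c)\simeq-\partial_\lambda\mathcal W(\phi;\lambda).
$$
Integrating from the decoupled model at $\lambda=0$ gives
$$
F(H_1)\simeq-\mathcal W(\phi). \tag{18}
$$

With $c=c(1)$, we also have
$$H-H_1=-\tfrac12(S-c)\cdot(A-K)(S-c)+(\phi-Ac)\cdot S+\tfrac12c\cdot Ac .$$
Thus, by (9), in any tilted state for which $\|m-c\|$ and $\|\phi-Ac\|$ are $\lesssim z^{-r}$,
$$
\langle H-H_1\rangle\simeq\tfrac12c\cdot Ac . \tag{19}
$$

**Upper bound.** Let $\phi$ be uniform and equal to a global minimizer of $g$. Stationarity and the equivalence of sites give $c=\phi=Ac$. Use a tilted state of $H_1$ as a trial state for $H$. Equations (18) and (19) give $f\le\min g+z^{-r+o(1)}$.

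**Lower bound.** Take a tilted state of $H$ and set $\phi=Am$. By (17), $\|m-c\|\lesssim z^{-r}$. Using this state as a trial state for $H_1$ gives
$$
F(H)\ge\tfrac12m\cdot Am-\mathcal W(Am)-Vz^{-r+o(1)}. \tag{20}
$$

The field $m$ need not be uniform. Let
$$\mathcal D=m\cdot(1-A)m=\tfrac12\sum_{jk}A_{jk}|m_j-m_k|^2 .$$
The function $w$ is convex, and by (4) the rest of $\mathcal W$ has a Hessian of norm $\lesssim1/z$. Also $|m-Am|^2\le2\mathcal D$ and $c\cdot(m-Am)\simeq\mathcal D$. Expanding around $Am$ therefore gives
$$\mathcal W(m)\ge\mathcal W(Am)+(1-o(1))\mathcal D-Vz^{-r+o(1)},$$
and (20) becomes
$$
F(H)\ge\tfrac12m\cdot m-\mathcal W(m)+\big(\tfrac12-o(1)\big)\mathcal D-Vz^{-r+o(1)}. \tag{21}
$$

It remains to show that
$$
\Big|\mathcal W(m)-\sum_jW(m_j)\Big|\lesssim\mathcal D/z. \tag{22}
$$
For each graph, expand $\psi_\Gamma(m_{x_1},\dots,m_{x_v})$ around $(m_{x_1},\dots,m_{x_1})$. The zeroth orders add up to $\sum_jW(m_j)$.

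The first-order term in argument $i$ has the form $\sum_{jk}q_{jk}\,\Phi(m_j)\cdot(m_k-m_j)$. Here $q_{jk}$ is the sum of $A_\Gamma(x)$ with $x_1=j$ and $x_i=k$, and $\Phi$ has Lipschitz constant $\lesssim1$. By (L1), $q_{jk}=q_{kj}$. After symmetrization this term is, like the Taylor remainder,
$$\lesssim\sum_i\sum_xA_\Gamma(x)|m_{x_i}-m_{x_1}|^2 .$$

Bound each difference by the differences along a path in $\Gamma$. With the ends of one edge fixed at $j$ and $k$, the sum of $A_\Gamma$ is at most $A_{jk}/z$. This is because the edge is not a bridge, so a second path joins its ends, and every entry of a positive power of $A$ is at most $1/z$. This proves (22).

Equations (21) and (22) give $F(H)\ge\sum_jg(m_j)-Vz^{-r+o(1)}$. This establishes (6) and completes the proof of the Theorem. ∎

## 3. Validity Issues

### 3.1 Validity Domain

The bound (5) holds uniformly across continuous and first-order transitions. Away from them it yields a power series.

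By gauge invariance we may minimize over real fields, which have $N$ components. Call a parameter point *regular* if $g_0$ has a single real minimizer $\phi_0$ up to signs, with positive definite Hessian.

For fixed $\beta,U,\mu$, almost every $J$ is regular. To see this, put $y_\alpha=J_\alpha\phi_\alpha^2/2$. Then $g_0=\sum_\alpha y_\alpha/J_\alpha-\tilde w(y)$ with $\tilde w$ smooth and independent of $J$. The minimum is concave in the $1/J_\alpha$, so the minimizing $y$ is unique almost everywhere. Sard's theorem on each face of the orthant gives non-degeneracy in the condensed flavours. Degeneracy in an uncondensed flavour would fix its $J_\alpha$, and so also has measure zero.

On the hypercubic lattice with $L>n$, every $p_\Gamma$ in (3) is a polynomial in $1/z$. At a regular point the implicit function theorem then turns (5) into
$$
f=f_0+\frac{f_1}{z}+\dots+\frac{f_k}{z^k}+O(z^{-k-1}) \tag{23}
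$$
for every $k$, uniformly in $L>2k+1$.

This series may be differentiated term by term. The function $f$ is concave in $\mu_\alpha$, in $J_\alpha$, and in the coefficient of any bounded function of the occupations. A concave function within $\varepsilon$ of a function with bounded second derivative has the same slope up to $O(\sqrt\varepsilon)$, and $\varepsilon$ can be any power of $1/z$. Hence densities, on-site number statistics and the kinetic energy also have expansions to all orders for large $L$.

Assumption (L1) was used only for the equivalence of sites and the symmetry of $q_{jk}$. The Theorem therefore also covers vertex-transitive graphs whose girth diverges with $z$, which approximate the Bethe lattice.

The result has the following limits.

- The constants are not uniform as $\beta\to\infty$. We do not cover the ground state, or the spin-ordered insulators of Ref. [1], whose ordering temperature is of order $1/z$ in our scaling.
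- We use "superfluid" for the region $\phi_0\ne0$, and make no claim about long-range order or critical exponents.
- We do not claim that the series converges, and we give no numerical error bound at $z=4$ or $6$.
- Lattices of fixed dimension with growing hopping range violate (L2).

### 3.2 Relevance to BDMFT

Consider a regular point on a large hypercubic lattice. Bridgeless graphs with at most five edges and an odd cycle do not contribute. Of the others, only four have $p_\Gamma$ larger than $O(z^{-3})$:

| Graph | $p_\Gamma$ | $\psi_\Gamma$ |
|---|---|---|
| double bond | $1/z$ | $\frac14{\rm Tr}\,\chi_2^2$ |
| square | $p_\square=3(z-1)/z^3$ | $\frac18{\rm Tr}\,\chi_2^4$ |
| two double bonds sharing a vertex | $1/z^2$ | $\frac18\chi_2\chi_4\chi_2$ |
| triple bond | $1/z^2$ | $\Psi$ |

Products are convolutions in time, and each complete contraction, including Tr, contains a factor $1/\beta$. Explicitly,
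$$
\Psi(\phi)=\frac1{12\beta}\sum_{abc}\int_{[0,\beta]^3}\big[\chi_3^{abc}(\tau_1,\tau_2,\tau_3;\phi)\big]^2\,d^3\tau . \tag{24}
$$
By the Theorem with $n=5$, these four graphs give $f$ up to $O(z^{-3})$.

In our notation, the BDMFT impurity is a site in the field $\phi$ with the additional weight $\exp[\frac12(S-\phi)\Delta(S-\phi)]$. Its linear source is $(1-\Delta(\omega=0))\phi$. This is the cavity-corrected source of Ref. [1], where the sign convention for $\Delta$ is opposite. Self-consistency requires $\langle S\rangle_{\rm imp}=\phi$ and
$$G=\int(G^{-1}+\Delta-\epsilon)^{-1}\,d\varrho(\epsilon),$$
where $G$ is the connected impurity correlator and $\varrho$ is the density of states of $A$.

Solving the last equation as a power series gives $\Delta=\sum_{p\ge2}k_pG^{p-1}$, where $k_p$ are the free cumulants of $\varrho$. We have $k_2=1/z$, $k_3=k_5=0$, $k_4=p_\square-2/z^2$, and $k_p=O(z^{-p/2})$. The BDMFT equations are the stationarity conditions of
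$$
\tfrac12|\phi|^2-w_{\rm imp}(\phi,\Delta)+\tfrac12{\rm Tr}\,\Delta G-\sum_p\frac{k_p}{2p}{\rm Tr}\,G^p, \tag{25}
$$
where $-w_{\rm imp}$ is the impurity free energy. We define $f_{\rm BDMFT}$ as the $1/z$ series of the stationary value that starts from the Gutzwiller solution.

On this branch both $\Delta$ and $\phi-\nabla w(\phi)$ are $O(1/z)$. The cumulant expansion gives
$$
w_{\rm imp}=w+\tfrac12{\rm Tr}\,\Delta\chi_2+\tfrac14{\rm Tr}(\Delta\chi_2)^2+\tfrac18\Delta\chi_4\Delta+O(z^{-3}).
$$
By stationarity we may set $G=\chi_2$, and $\Delta=\chi_2/z$ in the quadratic terms, with error $O(z^{-3})$. Then (25) becomes
$$
g_0-\frac{{\rm Tr}\,\chi_2^2}{4z}-\frac{k_4+2/z^2}{8}{\rm Tr}\,\chi_2^4-\frac{\chi_2\chi_4\chi_2}{8z^2}+O(z^{-3}).
$$
These are exactly the first three rows of the table. We conclude that
$$
\boxed{\,f-f_{\rm BDMFT}=-\frac{\Psi(\phi_0)}{z^2}+O(z^{-3}).\,} \tag{26}
$$

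BDMFT is therefore exact through order $1/z$ at every regular point. In the normal phase $\chi_3=0$ by symmetry, and it is exact through order $1/z^2$. In the superfluid, subtracting $\Psi/z^2$ restores that accuracy.

The term (24) really is present. For one flavour, $\Psi/J^3$ is an analytic function of $\beta$, $U$, $\mu$ and the source amplitude $a=|\phi|\sqrt{J/2}$. For $\mu=0$ and $U\to\infty$, the one-site problem becomes a spin $\frac12$ with Hamiltonian $-a\sigma^x$ and $S=\sqrt{J/2}\,(\sigma^x,\pm\sigma^y)$. Cumulants with an odd number of $\sigma^y$ vanish, and the others are real. Keeping only $\chi_3^{xxx}$ gives
$$
\Psi\ge\frac{\beta^2J^3}{24}\,t^2(1-t^2)^2>0,\qquad t=\tanh\beta a .
$$
So the analytic function vanishes only on a null set. The Gutzwiller equation expresses $J$ as a smooth function of $(a,\beta,U,\mu)$ for $a>0$, and smooth maps preserve null sets. For almost every superfluid parameter point of the one-flavour model, the error of BDMFT is thus exactly of order $1/z^2$.

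## 4. Application: Two-Component Mixture on the Hypercubic Lattice

Take two species $b$ and $d$. For $\mathbf n=(n_b,n_d)$, let $E_{\mathbf n}$ be the atomic energy and $\pi_{\mathbf n}$ its normalized Boltzmann weight. Let $\epsilon^\alpha_{\mathbf n}=E_{\mathbf n+\mathbf e_\alpha}-E_{\mathbf n}$ be the energy needed to add an atom of species $\alpha$. At a regular point of the unordered phase, $\phi_0=0$, and the double bond gives
$$
f=-w(0)-\frac1{2z}\sum_{\alpha}J_\alpha^2\sum_{\mathbf n,\mathbf n'}(n_\alpha+1)(n'_\alpha+1)\,
\frac{\pi_{\mathbf n}\pi_{\mathbf n'+\mathbf e_\alpha}-\pi_{\mathbf n+\mathbf e_\alpha}\pi_{\mathbf n'}}{\epsilon^\alpha_{\mathbf n}-\epsilon^\alpha_{\mathbf n'}}+O(z^{-2}).
$$
Terms with a vanishing denominator are understood as limits. The sum contains the superexchange processes, averaged over the thermal spin configurations. By (26), BDMFT also gives the next order in this phase correctly.

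In the monofluid phase of Ref. [1] only one species, say $b$, is condensed. Symmetry then allows two kinds of three-point vertex, $bbb$ and $bdd$, so that $\Psi=\Psi_{bbb}+3\Psi_{bdd}$. The second term vanishes for $U_{bd}=0$. It describes a condensate fluctuation that crosses a bond together with a particle–hole pair of the uncondensed species. A Gaussian bath cannot represent this process, so even the normal component contributes to the leading error of BDMFT. When both species condense, all three-point vertices can enter. In every case (24) is computed from a single site without a bath, and (3) supplies all higher orders.

## References

1. M. Snoek and W. Hofstetter, *Bosonic Dynamical Mean-Field Theory*, arXiv:1007.5223.
2. M. P. A. Fisher, P. B. Weichman, G. Grinstein and D. S. Fisher, Phys. Rev. B **40**, 546 (1989).
3. D. Jaksch, C. Bruder, J. I. Cirac, C. W. Gardiner and P. Zoller, Phys. Rev. Lett. **81**, 3108 (1998).
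4. K. Byczuk and D. Vollhardt, Phys. Rev. B **77**, 235106 (2008).
5. A. Hubener, M. Snoek and W. Hofstetter, Phys. Rev. B **80**, 245109 (2009).
6. P. Anders, E. Gull, L. Pollet, M. Troyer and P. Werner, New J. Phys. **13**, 075013 (2011).
7. G. Semerjian, M. Tarzia and F. Zamponi, Phys. Rev. B **80**, 014524 (2009).
8. G. Horwitz and H. B. Callen, Phys. Rev. **124**, 1757 (1961); F. Englert, Phys. Rev. **129**, 567 (1963).
9. M. Wortis, in *Phase Transitions and Critical Phenomena*, Vol. 3 (Academic Press, 1974); W. Metzner, Phys. Rev. B **43**, 8549 (1991).
10. A. Georges and J. S. Yedidia, J. Phys. A **24**, 2173 (1991).
11. P. Navez, F. Queisser and R. Schützhold, arXiv:1601.06302.
12. J.-B. Bru and T. C. Dorlas, J. Stat. Phys. **113**, 177 (2003).
13. S. Farhat, D. Périce and S. Petrat, arXiv:2501.05304.
14. S. Farhat, D. Périce and S. Petrat, arXiv:2603.29562.
15. S. Farhat, M. Lemm, D. Périce and S. Petrat, arXiv:2612.31448.
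16. A. Basak and S. Mukherjee, Probab. Theory Relat. Fields **168**, 557 (2017).
17. N. N. Bogolubov Jr., Physica **32**, 933 (1966).
18. S. Chatterjee, Probab. Theory Relat. Fields **138**, 305 (2007).
19. M. B. Hastings, Phys. Rev. B **76**, 201102 (2007).
20. H. Falk and L. W. Bruch, Phys. Rev. **180**, 442 (1969).
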